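\documentclass[10pt]{amsart}
\usepackage{amssymb, latexsym}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\Nat}{\mathbb{N}}
\newcommand{\restr}{\upharpoonright}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\ZZ}{\mathcal{Z}}
\newcommand{\dg}[1]{\mathbf{#1}}
\newcommand{\Hi}{\mathrm{Hi}}
\newcommand{\Row}{\mathrm{Row}}

\begin{document}
\title[Enumerability, initial segment complexity and true arithmetic]
{Computably enumerable degrees of initial segment complexity and true arithmetic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the complexity of the first-order theory of the $K$-degrees of computably enumerable sets, and of the $K$-degrees of computably enumerable reals. Each of these partial orders interprets the standard model of arithmetic without parameters. Their theories are therefore undecidable, and indeed computably isomorphic to true first-order arithmetic.

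The same interpretation works when the degrees are based on plain complexity or on relative Kolmogorov complexity. The proof uses neither minimal pairs, which do not exist in the computably enumerable $K$-degrees, nor an exact pair theorem.
\end{abstract}
\maketitle

\section{Introduction}
Comparing the Kolmogorov complexities of initial segments gives a natural ordering of infinite binary sequences. On the computably enumerable (c.e.) sets and reals this ordering has been studied for more than twenty years, one first-order property at a time. Density, greatest elements and minimal pairs are typical examples. We show that the full first-order theory is as complicated as it could possibly be.

Sections \ref{subse:measures} and \ref{subse:local} recall the structures and what is known about them. The results are stated in Section \ref{subse:results}, their consequences in Section \ref{subse:applic}, and the sources of our methods in Section \ref{subse:related}. Section \ref{se:prelim} collects the tools, and Sections \ref{se:model} and \ref{se:main} prove the two theorems.

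\subsection{Kolmogorov complexity and measures of relative randomness}\label{subse:measures}
Let $K$ and $C$ denote prefix-free and plain Kolmogorov complexity, and let $X\restr_n$ be the first $n$ bits of $X$. Our general reference is \cite{DH}. Downey, Hirschfeldt and LaForte \cite{DHL04} studied the following reducibilities:
\begin{align*}
X\le_K Y &\iff K(X\restr_n)\le K(Y\restr_n)+O(1),\\
X\le_C Y &\iff C(X\restr_n)\le C(Y\restr_n)+O(1),\\
X\le_{rK} Y &\iff K(X\restr_n\mid Y\restr_n)=O(1).
\end{align*}
Each induces a degree structure whose least element contains the computable sequences. A \emph{c.e.\ real} is the limit of a computable nondecreasing sequence of rationals, identified with its binary expansion. Restricting the three reducibilities to the c.e.\ sets or to the c.e.\ reals gives six partial orders, which are the subject of this paper.

\subsection{The computably enumerable degrees}\label{subse:local}
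On the c.e.\ reals each reducibility gives a dense upper semilattice in which addition induces the join \cite{DHL04}. On the c.e.\ sets there is a greatest degree \cite{BHLM}; density and least upper bounds are investigated in \cite{BZZ}. A survey can be found in \cite{BL}.

Merkle and Stephan \cite{MS} found a minimal pair in the $C$-degrees of c.e.\ sets. Barmpalias \cite{Ba} proved that there is none in the $K$-degrees of c.e.\ sets or of c.e.\ reals. He deduced that these two structures are not elementarily equivalent to their counterparts for $\le_C$ or for Solovay reducibility.

Downey, Hirschfeldt and LaForte \cite{DHL07} showed that the Solovay degrees of c.e.\ reals have an undecidable theory. For the $K$-degrees of arbitrary reals, Wang \cite{Wa} recently decided the existential theory and gave sufficient conditions for the undecidability of the full theory. We know of no earlier undecidability result for any of the six structures above.

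\subsection{Motivation and results}\label{subse:results}
The results of \cite{Ba} separate several elementary theories, and they invite the following question.
\begin{equation}\label{eq:question}
\parbox{10cm}{How complicated are the first-order theories of the $K$-degrees of c.e.\ sets and of c.e.\ reals?}
\end{equation}
They also show why the usual approach is not available. The proof in \cite{DHL07} relies on the method of Nies \cite{Ni}, applied to the Boolean algebra of complemented elements of an initial segment. In the absence of minimal pairs this algebra is always trivial. Nevertheless, (\ref{eq:question}) has a complete answer.

\begin{thm}\label{th:main}
Let $\le$ be one of $\le_K$, $\le_C$, $\le_{rK}$, and let $\RR$ be the class of c.e.\ sets or the class of c.e.\ reals. Then $(\Nat,+,\times)$ is interpretable without parameters in the partial order of the degrees of $\RR$ under $\le$. The same formulas work in all six cases.
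\end{thm}

The first step is an interpretation that uses parameters.

\begin{thm}\label{th:param}
In each of the six structures, $(\Nat,+,\times)$ is interpretable with parameters that are degrees of c.e.\ sets.
\end{thm}

Theorem \ref{th:param} already gives undecidability. For Theorem \ref{th:main} we must also recognize, by a first-order condition, parameters that code a \emph{standard} model. The difficulty is that the degrees in an arbitrary coded model may differ only by extremely slowly growing amounts, at lengths that cannot be predicted. We deal with this by a finite injury construction, which attaches any finite family of such differences to the numbers of the model from Theorem \ref{th:param}.

\subsection{Applications}\label{subse:applic}
All three reducibilities are arithmetical relations on indices. So each of the six theories is one-one reducible to true arithmetic, and Theorem \ref{th:main} gives the converse reduction. Myhill's isomorphism theorem now yields the answer to (\ref{eq:question}).

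\begin{coro}
The first-order theories of the $K$-degrees, the $C$-degrees and the $rK$-degrees, of c.e.\ sets and of c.e.\ reals, are all computably isomorphic to the theory of $(\Nat,+,\times)$.
\end{coro}

In particular, none of these theories has a computable, or even an arithmetical, set of axioms. The theories of the $K$-degrees and the $C$-degrees, which are distinct by \cite{Ba}, are computably isomorphic.

\subsection{Related work on coding}\label{subse:related}
Recognizing standard models through definable maps between finite initial segments is the strategy used by Nies, Shore and Slaman \cite{NSS} for the c.e.\ Turing degrees. Our maps are built differently, although the construction uses the preservation method of Sacks \cite{Sa}. Joins and meets given by pointwise maxima and minima of complexity functions appear in \cite{MS} and \cite{Wa}. Saving space by recording only a fixed fraction of the changes of a c.e.\ set is an idea from \cite{BHLM} and \cite{BZZ}. Lemma \ref{le:small}(b) is a variant of \cite[Lemma 1.3]{Ba}.

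Apart from basic facts on Kolmogorov complexity, the proofs of the two theorems rely on one outside result. This is the theorem of Julia Robinson \cite{Ro} that addition and multiplication are first-order definable from successor and divisibility.

\section{Preliminaries}\label{se:prelim}
Fix $\le$ and $\RR$ as in Theorem \ref{th:main}. Boldface letters denote degrees of members of $\RR$, and $\dg{x}$ is the degree of $X$. We write $\subseteq^*$ and $=^*$ for inclusion and equality modulo finite sets. `Almost all' means all but finitely many.

We have $X\le Y$ if and only if $\delta(X\restr_n,Y\restr_n)$ is bounded above. Here $\delta(\sigma,\tau)$ is $K(\sigma)-K(\tau)$, $C(\sigma)-C(\tau)$ or $K(\sigma\mid\tau)$, according to the case. The function $\delta$ is the limit of a computable approximation $(\delta_s)$. Since $K(\sigma)\le C(\sigma)+O(\log C(\sigma))$, in all cases
\begin{equation}\label{eq:logloss}
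X\le Y\quad\Longrightarrow\quad K(X\restr_n)\le K(Y\restr_n)+O(\log K(Y\restr_n)).
\end{equation}

\subsection{Settling times}
A c.e.\ real $X$ comes with a computable nondecreasing sequence $(X_s)$ of dyadic rationals that starts at $0$ and converges to $X$. We allow $X\ge 1$. Let $X_s\restr_n$ be the binary expansion of $X_s$ up to the $n$th digit after the point, and let $X\restr_n=\lim_s X_s\restr_n$. Multiplication by a power of $2$ does not affect degrees, so these conventions are harmless. A c.e.\ set $A$ is identified with the real $\sum_{x\in A}2^{-x-1}$. The sum of disjoint sets is then their union.

Let $s_X(n)$ be the last stage at which $X_s\restr_n$ changes, or $0$ if there is none. This number is computable from $X\restr_n$, and it is nondecreasing in $n$.

\begin{lem}\label{le:settle}
Let $X,Y_1,\dots,Y_r$ be c.e.\ reals and let $c$ be a constant.
\begin{itemize}
\item[(a)] Suppose that for almost all $n$, the string $X\restr_n$ changes at most $c$ times after stage $\max_i s_{Y_i}(n)$. Then $X$ is below every common upper bound of the $Y_i$.
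\item[(b)] Suppose that for almost all $n$, some $Y_i\restr_n$ changes at most $c$ times after stage $s_X(n)$. Then every common lower bound of the $Y_i$ is below $X$.
\item[(c)] The sum $Y_1+\dots+Y_r$ is a least upper bound of the $Y_i$.
\end{itemize}
\end{lem}
\begin{proof}
If $X\restr_n$ changes at most $c$ times after $s_Y(n)$, then it is computable from $Y\restr_n$ and the number of these changes. Hence $K(X\restr_n\mid Y\restr_n)=O(1)$. Moreover, if $K(\sigma\mid\tau)=O(1)$ then $\delta(\sigma,\rho)\le\delta(\tau,\rho)+O(1)$ and $\delta(\rho,\tau)\le\delta(\rho,\sigma)+O(1)$, uniformly in $\rho$. Choosing the appropriate $i$ for each $n$ gives (a) and (b).

Once the first $n$ digits of the sum have settled, each $Y_i$ grows by less than $2^{-n}$, so $Y_i\restr_n$ changes at most once. Once all $Y_i\restr_n$ have settled, the first $n$ digits of the sum change at most $r$ times. So (c) follows from (a).
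\end{proof}

We do not assume that least upper bounds exist in $\RR$. The expression $\dg{x}_1\vee\dots\vee\dg{x}_r\ge\dg{t}$ always abbreviates `every common upper bound of the $\dg{x}_i$ in the structure is $\ge\dg{t}$'.

\subsection{Clocks and slots}
Run the optimal prefix-free machine so that at most one program halts at each stage, and so that a program printing the number $s$ halts after stage $s$. For rational $h$, let $T(h)$ be the last stage at which a program of length at most $h$ halts. Then
\begin{equation}\label{eq:clock}
K(T(h))\le h+O(1),\qquad\text{and}\qquad K(s)>h\ \text{ for all }s\ge T(h).
\end{equation}
It follows that for each c.e.\ real $X$,
\begin{equation}\label{eq:height}
\begin{aligned}
s_X(n)\ge T(h)\quad&\Longrightarrow\quad K(X\restr_n)\ge h-O(1),\\
s_X(n)\le T(h)\quad&\Longrightarrow\quad K(X\restr_n)\le h+K(n)+O(1).
\end{aligned}
\end{equation}
We say that \emph{clock $h$ ticks} at stage $s$ if $s\ge h$ and a program of length at most $h$ halts at stage $s$. Clock $h$ ticks fewer than $2^{h+1}$ times. For large $h$ its last tick is at stage $T(h)$, because $T(h)>h$ by (\ref{eq:clock}).

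We refer to the numbers $k\in\Nat$ as \emph{points}. Each point $k$ owns six \emph{slots}:
\[
I(k,u)=[\,g(k,u),\,2g(k,u)\,),\qquad\text{where } g(k,u)=2^{20(k+1)^2+3u}\text{ and } 0\le u\le5.
\]
Thus $g(k,u+1)=8g(k,u)$, $g(k+1,0)\ge 8g(k,5)$ and $K(g(k,u))=O(\log k)$. A set under construction \emph{records} in a slot by enumerating the least element of the slot that it does not yet contain. The slots of $k$ are much longer than $2^{(k+1)^2+3}$, so they never fill up in the constructions below.

\subsection{Upper bounds}
A sum of c.e.\ sets need not be a c.e.\ set. The next two lemmas serve as substitutes.

\begin{lem}\label{le:upper}
Any $X_1,\dots,X_r\in\RR$ have a common upper bound $V\in\RR$ such that $K(V\restr_{2^m})\le\max_i K(X_i\restr_{2^{m+2}})+O(1)$ for all $m$.
\end{lem}
\begin{proof}
For c.e.\ reals take the sum. For c.e.\ sets, count the enumerations into $X_1,\dots,X_r$ below $2^{m+2}$, separately for each $m$. Whenever this count reaches a multiple of $4r$, put a new element of $[2^m,2^{m+1})$ into $V$. At most $2^m$ elements are needed.

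If $2^{m+1}\le n\le 2^{m+2}$, then each $X_i\restr_n$ changes fewer than $4r$ times after $s_V(n)$. So $X_i\le V$. Also $V\restr_{2^m}$ has settled once all $X_i\restr_{2^{m+1}}$ have, which gives the inequality.
\end{proof}

\begin{lem}\label{le:room}
Let $A,D\in\RR$ and $A\not\le D$. There are $D^*\in\RR$ and $\epsilon\in\{0,1\}$ such that $D\le D^*$, $A\not\le D^*$, and $D^*+Y\in\RR$ for every c.e.\ set $Y$ of even numbers from the slots $I(k,\epsilon)$, $k\in\Nat$.
\end{lem}
\begin{proof}
For c.e.\ reals take $D^*=D$. For c.e.\ sets we define $D^\epsilon$ for each $\epsilon\in\{0,1\}$. Outside the slots $I(k,\epsilon)$ it copies $D$. Within such a slot $[2^m,2^{m+1})$, let
\[
N_r=[2^m,2^m+2^{r+2})\ \text{ for }1\le r\le m-2,\qquad N_{m-1}=[0,2^{m+1}).
\]
Whenever $|D_s\cap N_r|$ reaches a multiple of $8$, put a new odd element of the interval $[2^m+2^r,2^m+2^{r+1})$ into $D^\epsilon$. This is possible because $|N_r|/8=2^{r-1}$.

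Consider the numbers below $n$ that enter $D$ after stage $s_{D^\epsilon}(n)$. They all lie in slots $I(k,\epsilon)$. Fewer than $8$ of them lie in slots that are entirely below $n$, by the rule for $N_{m-1}$ in the last such slot. If $n$ is inside a slot, then fewer than $8$ of them lie in that slot. Indeed, either $n<2^m+4$, or $2^m+2^{r+1}\le n<2^m+2^{r+2}$ for some $r$ with $1\le r\le m-2$. Hence $D\le D^\epsilon$.

If $n$ is not inside a slot $I(k,\epsilon)$, then $D^\epsilon\restr_n$ does not change after $s_D(n)$. Every $n$ has this property for some $\epsilon$. By Lemma \ref{le:settle}(b), $A$ is not below both $D^0$ and $D^1$. Let $D^*$ be one that is not above $A$.
\end{proof}

\subsection{Small reals}
Call $A$ \emph{small} if $K(A\restr_{2^m})=o(m)$. An \emph{increment} of $A$ is a positive difference $A_{s+1}-A_s$. It has \emph{scale} $x$ if it lies in $[2^{-x-1},2^{-x})$. An increment of scale less than $n$ changes $A_s\restr_n$.

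\begin{lem}\label{le:small}
\textup{(a)} Every real below a small real is small.

\textup{(b)} Every c.e.\ real of nonzero degree is above a small c.e.\ set of nonzero degree.

\textup{(c)} Every small $A\in\RR$ with $A<1$ has an approximation whose increments of scale at least $N$ have sum $O(N2^{-N})$. For a c.e.\ set, any enumeration of at most one number per stage has this property.
\end{lem}
\begin{proof}
Clause (a) follows from (\ref{eq:logloss}).

For (b), let $Q<1$ be given. Whenever $Q_s\restr_x$ changes, where $1\le x\le s$, put a new element of $[2^{x^2},2^{x^2+1})$ into $A$. Then $s_A(n)\le s_Q(n)$, so $A\le Q$. The string $A\restr_{2^m}$ is computable from $m$ and the first $\lceil\sqrt m\,\rceil$ digits of $Q$, so $A$ is small. The string $Q\restr_x$ is computable from $A\restr_{n}$ for $n=2^{x^2+1}$, and $n$ and $x$ are computable from each other. So $A\le\emptyset$ would imply $Q\le\emptyset$.

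For (c), the claim about sets is clear. For a real, fix $c$ with $K(A\restr_{2^m})\le m+c$ for all $m$. Pass to a computable subsequence of the approximation such that, for each $m$, all its terms after the $m$th satisfy this inequality. Now $A_s\restr_{2^m}$ takes $O(2^m)$ values. Hence there are $O(x+1)$ increments of scale $x$, and the bound follows.
\end{proof}

\section{Proof of Theorem \ref{th:param}}\label{se:model}

\subsection{Parameters}\label{subse:param}
For each point $k$ define five \emph{levels} and two \emph{test lengths}:
\[
h(k,v)=k^2+vk/3\quad(1\le v\le 5),\qquad n_k=g(k,4),\qquad \tilde n_k=g(k,5).
\]
Write $h_k=h(k,5)$. In the lexicographic order of the pairs $(k,v)$, consecutive levels differ by at least $k/3$. This is much more than the errors $O(\log k)$ that will arise. For a c.e.\ real $X$ let
\[
\Hi(X)=\{k: K(X\restr_{n_k})\ge h(k,4)\},\qquad
\Hi^-(X)=\{k: K(X\restr_{\tilde n_k})\ge h(k,2)\}.
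\]
Since $X\restr_{n_k}$ is computable from $X\restr_{\tilde n_k}$, we have $\Hi(X)\subseteq^*\Hi^-(X)$.

A set $S$ of points is \emph{admissible} if it has a computable approximation such that, for almost all $k$, we have $S_s(k)=S(k)$ for all $s\ge T(k)$. The admissible sets form a Boolean algebra that contains the computable sets.

A \emph{window function} is a computable nondecreasing $w:\Nat\to\Nat$ with $k/2\le w(k)<k$ for almost all $k$. Its \emph{windows} are the intervals $(w(k),k]$. Two sets of points are \emph{$w$-apart} if only finitely many windows meet both of them.

We use the following c.e.\ sets, where $S$ is admissible and $w$ is a window function.
\begin{itemize}
\item $B_w$ records in $I(k,2)$ at every tick of clock $h_{w(k)}$.
\item $X_S$ records in $I(k,3)$ at every tick $s$ of clock $h_k$ such that $k\in S_s$.
\item $L$ records in $I(k,4)$ at every tick of clock $h(k,3)$.
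\end{itemize}
Let $\dg{t}^+$ be the degree of $X_\Nat$ and $\dg{t}^-$ the degree of $L$. Let $k$ be large. If $k\in S$, then the last record of $X_S$ in $I(k,3)$ is made at stage $T(h_k)$. If $k\notin S$, then all its records there are made before stage $T(k)$. So (\ref{eq:height}) gives
\begin{equation}\label{eq:canon}
\Hi(X_S)=^*S.
\end{equation}

\subsection{Intuitive explanation}
Think of the complexity of $X$ as a staircase, which passes either above or below each of a sequence of widely spaced marks, one for each point. The marks that it passes above form the set $\Hi(X)$. Upper bounds allow us to say that at every mark at least one of two staircases is high. Lower bounds allow us to say that the two are never high together.

The second statement has a useful strengthening. A staircase that is high at some mark keeps that height afterwards. By looking for common lower bounds to the right of the marks, we can say that two staircases are never both high within one window.

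We then arrange the points in rows of growing length, and label each row in decreasing order. A set of points cuts each row at some label. Windows that stretch from one row into the next can force these labels to be nonincreasing. A nonincreasing sequence of natural numbers is eventually constant. So, modulo finite sets, the only solutions are the standard numbers.

\subsection{Covering and apartness}
\begin{lem}\label{le:cover}
Let $X_1,\dots,X_r\in\RR$.
\begin{itemize}
\item[(a)] If $\dg{x}_1\vee\dots\vee\dg{x}_r\ge\dg{t}^+$, then $\bigcup_i\Hi(X_i)$ is cofinite.
\item[(b)] If $\dg{x}_1\vee\dots\vee\dg{x}_r\ge\dg{t}^-$, then $\bigcup_i\Hi^-(X_i)$ is cofinite.
\item[(c)] If $\bigcup_i\Hi(X_i)$ is cofinite, then $\dg{x}_1\vee\dots\vee\dg{x}_r\ge\dg{t}^-$.
\item[(d)] If $S$ is admissible, then $\dg{x}_S\vee\dg{x}_{\overline S}\ge\dg{t}^+$.
\end{itemize}
\end{lem}
\begin{proof}
For (a), let $V$ be as in Lemma \ref{le:upper}, so that $X_\Nat\le V$. The slot $I(k,3)$ ends at $n_k/4$. By (\ref{eq:height}) and (\ref{eq:logloss}), $K(V\restr_{n_k/4})\ge h(k,5)-O(\log k)$. Hence $K(X_i\restr_{n_k})\ge h(k,5)-O(\log k)$ for some $i$, and this exceeds $h(k,4)$ for large $k$. The proof of (b) is the same, with $I(k,4)$, $\tilde n_k$ and the levels $h(k,3)$ and $h(k,2)$.

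For (c), let $n$ be large and let $k$ be the last point with $n_k\le n$. Then $L\restr_n$ has settled by stage $T(h(k,3))$. Some $i$ has $k\in\Hi(X_i)$, and then $s_{X_i}(n)\ge s_{X_i}(n_k)>T(h(k,3))$ by (\ref{eq:height}). Apply Lemma \ref{le:settle}(a).

For (d), use complementary approximations to $S$ and $\overline S$. Whenever $X_\Nat$ enumerates a number, $X_S$ or $X_{\overline S}$ enumerates a number that is no larger. Apply Lemma \ref{le:settle}(a) again.
\end{proof}

Say that $\dg{x},\dg{x}'$ are \emph{apart over} $\dg{b}$ if there are $\dg{v}\ge\dg{x},\dg{b}$ and $\dg{v}'\ge\dg{x}',\dg{b}$ such that every common lower bound of $\dg{v},\dg{v}'$ is $\le\dg{b}$.

\begin{lem}\label{le:apart}
Let $w$ be a window function.
\begin{itemize}
\item[(a)] If $S,S'$ are admissible and $w$-apart, then $\dg{x}_S,\dg{x}_{S'}$ are apart over $\dg{b}_w$.
\item[(b)] If $\dg{x},\dg{x}'$ are apart over $\dg{b}_w$, then $\Hi^-(X),\Hi^-(X')$ are $w$-apart.
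\end{itemize}
\end{lem}
\begin{proof}
For (a), take the disjoint unions $V=X_S\cup B_w$ and $V'=X_{S'}\cup B_w$. Let $n$ be large and let $k$ be the last point with $g(k,3)\le n$. The slot $I(k,2)$ lies below $n$, so $s_{B_w}(n)\ge T(h_{w(k)})$. One of the two sets, say $S$, misses $(w(k),k]$. The records of $X_S$ at points $\le w(k)$ are made by stage $T(h_{w(k)})$. Those at points in $(w(k),k]$ are made before stage $T(k)\le T(h_{w(k)})$. So $V\restr_n$ does not change after $s_{B_w}(n)$, and Lemma \ref{le:settle}(b) applies.

For (b), suppose that infinitely many windows meet both $\Hi^-(X)$ and $\Hi^-(X')$. Let $V\ge X,B_w$ and $V'\ge X',B_w$ be members of $\RR$. We build a c.e.\ set $W\le V,V'$ with $W\not\le B_w$.

Call $k$ \emph{critical} if $w(k)<w(k+1)$, and let $\lambda_k=h(w(k)+1,1)$. For each critical $k$, the set $W$ records in $I(k,5)$ at a tick of clock $\lambda_k$, provided that both $V\restr_{\tilde n_k}$ and $V'\restr_{\tilde n_k}$ have changed since the previous record in this slot. For the first record we count changes since stage $0$.

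Let $n$ be large and let $k$ be the last critical point with $\tilde n_k\le n$. Every critical $k'<k$ has $\lambda_{k'}\le h_{w(k)}$. So the records at $k'$ are made by stage $T(h_{w(k)})\le s_{B_w}(n)$. At $k$ there is at most one record after $s_V(n)$. Since $B_w\le V$, Lemma \ref{le:settle}(a) gives $W\le V$. By symmetry $W\le V'$.

Every window is contained in the window of a critical point. So there are infinitely many critical $k$ whose window meets both $\Hi^-(X)$ and $\Hi^-(X')$. For such $k$, by (\ref{eq:logloss}), both $V\restr_{\tilde n_k}$ and $V'\restr_{\tilde n_k}$ have complexity at least $h(w(k)+1,2)-O(\log k)$. Let $s$ be the stage of the last record in $I(k,5)$, or $0$ if there is none. We claim that
\[
K(s)\ge\lambda_k-O(\log k).
\]
If one of these two strings does not change after $s$, then it is computable from $s$ and $k$, and the claim follows. Otherwise let $s'$ be the first stage by which both have changed after $s$. There is no further record, so $s'>T(\lambda_k)$, and $K(s')>\lambda_k$ by (\ref{eq:clock}). Since $s'$ is computable from $s$ and $k$, the claim follows again.

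At the length $n=2\tilde n_k$ the stage $s$ is computable from $W\restr_n$. So $K(W\restr_n)\ge\lambda_k-O(\log k)$. On the other hand $K(B_w\restr_n)\le h_{w(k)}+O(\log k)$ by (\ref{eq:height}). Since $\lambda_k-h_{w(k)}\ge k/6$, we get $W\not\le B_w$ from (\ref{eq:logloss}).
\end{proof}

\subsection{Coded sets}\label{subse:coded}
Let $w_0(k)=k-1$ for $k>0$, and $w_0(0)=0$. Two sets are $w_0$-apart if and only if their intersection is finite. A \emph{code} is a pair $(\dg{x},\dg{x}')$ such that $\dg{x}\vee\dg{x}'\ge\dg{t}^+$ and $\dg{x},\dg{x}'$ are apart over $\dg{b}_{w_0}$. For a code, Lemmas \ref{le:cover}(a) and \ref{le:apart}(b) show that
\[
\Hi(X)=^*\Hi^-(X)=^*\Nat\setminus\Hi(X')
\]
for all representatives $X,X'$. So this set is determined by the code, up to a finite difference. We call it the set \emph{coded} by the pair. The pair $(\dg{x}',\dg{x})$ codes its complement.

We shall use three facts.
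\begin{itemize}
\item[(F1)] Every admissible $S$ is coded, by $(\dg{x}_S,\dg{x}_{\overline S})$. This follows from (\ref{eq:canon}) and Lemmas \ref{le:cover}(d) and \ref{le:apart}(a).
\item[(F2)] For any Boolean combination of coded sets, the statement that it is finite is a first-order property of the codes. Indeed, by Lemma \ref{le:cover}(b,c), coded sets $S_1,\dots,S_r$ have cofinite union if and only if $\dg{x}_1\vee\dots\vee\dg{x}_r\ge\dg{t}^-$, and complements are available. In particular $\subseteq^*$ and $=^*$ are first-order.
\item[(F3)] Let $\mathrm{Ap}_w(S,S')$ say that $S$ and $S'$ have codes whose first components are apart over $\dg{b}_w$. By (F2) this is first-order when $S,S'$ are Boolean combinations of coded sets. By Lemma \ref{le:apart} it implies that $S,S'$ are $w$-apart, and the converse holds for admissible sets.
\end{itemize}

\subsection{The standard model}\label{subse:standard}
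Divide the points into consecutive \emph{rows}, where row $r$ has $r+1$ points. Label the points of row $r$ from left to right by $r,r-1,\dots,0$. Let $\pi(r,i)$ be the point of row $r$ with label $i$. For $N\in\Nat$ and $\rho$ modulo $3$ put
\begin{align*}
R_N&=\{\pi(r,i): i<N\}, & E_N&=R_{N+1}\setminus R_N,\\
\Row_\rho&=\{\pi(r,i): r\equiv\rho\}, & \Delta&=\{\pi(r,r):r\in\Nat\}.
\end{align*}
Let $w_1$ be a window function with $w_1(\pi(r+1,i))=\pi(r,\min\{i,r\})-1$ for $r>0$. The window of $\pi(r+1,i)$ consists of the points of row $r$ with labels $\le i$ and the points of row $r+1$ with labels $\ge i$.

Call a coded set $S$ a \emph{number} if $S\cap\Delta$ is finite and
\[
\mathrm{Ap}_{w_1}(\Row_\rho\setminus S,\ \Row_{\rho+1}\cap S)\qquad\text{for }\rho=0,1,2.
\]
This is a first-order condition, given codes for $\Delta$ and the sets $\Row_\rho$.

\begin{lem}\label{le:numbers}
Modulo finite sets, the numbers are exactly the sets $R_N$.
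\end{lem}
\begin{proof}
Let $S=R_N$. A window lies in two consecutive rows $r,r+1$, and it meets both $\Row_\rho$ and $\Row_{\rho+1}$ only if $r\equiv\rho$. In that case the window of $\pi(r+1,i)$ meets $\Row_\rho\setminus S$ only if $i\ge N$. It meets $\Row_{\rho+1}\cap S$ only if $i<N$. All the sets are computable, so $R_N$ is a number by (F1) and (F3).

Conversely, let $S$ be a number. For large $r$ we have $\pi(r,r)\notin S$, so there is a least $\mu_r$ with $\pi(r,\mu_r)\notin S$. If $i\ge\mu_r$, then the window of $\pi(r+1,i)$ contains $\pi(r,\mu_r)$. So by (F3), for large $r$,
\begin{equation}\label{eq:descend}
\pi(r+1,i)\in S\quad\Longrightarrow\quad i<\mu_r.
\end{equation}
Hence $\mu_{r+1}\le\mu_r$ for large $r$, and $\mu_r$ is eventually equal to some $N$. The definition of $\mu_{r+1}$ and (\ref{eq:descend}) now give $S=^*R_N$.
\end{proof}

We have $R_N\subseteq^*R_{N'}$ if and only if $N\le N'$. So the numbers modulo $=^*$ form a definable copy of $(\Nat,\le)$. The successor function and the map $N\mapsto E_N$ are definable as well.

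To define divisibility, take a computable list of pairs $(a_r,a'_r)$ with $a_r,a'_r\le r$. Arrange that $a_r$ divides $a'_r$, and that every pair in the divisibility relation occurs infinitely often. Let
\[
F=\{\pi(r,a_r):r\in\Nat\},\qquad F'=\{\pi(r,a'_r):r\in\Nat\}.
\]
Let $w_2$ be a window function that maps each point of row $r>0$ to the last point of row $r-1$. Two sets are $w_2$-apart if and only if finitely many rows meet both. Therefore
\[
N\text{ divides }N'\iff\neg\,\mathrm{Ap}_{w_2}(F\cap E_N,\ F'\cap E_{N'}),
\]
by (F3) and the computability of these sets. By Robinson's theorem, addition and multiplication are definable. The parameters are $\dg{t}^+$, $\dg{t}^-$, the three degrees $\dg{b}_{w_i}$, and the codes given by (F1) for $\Delta$, $F$, $F'$ and the sets $\Row_\rho$. This proves Theorem \ref{th:param}. We denote the resulting model by $M_0$.

\section{Proof of Theorem \ref{th:main}}\label{se:main}

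\subsection{Models, systems and the main requirement}\label{subse:systems}
Call a tuple of parameters a \emph{model} if, with these parameters, the formulas of Section \ref{subse:standard} define a model of the finite theory $\mathrm{PA}^-$. This is a first-order condition on the tuple. The elements of a model are equivalence classes of pairs of degrees.

Let $w_3$ be the window function $k\mapsto\max\{k-2,0\}$. Two sets are $w_3$-apart if and only if there are only finitely many pairs of equal or adjacent points with one point in each set.

Suppose that we are given codes for two sets $\Gamma,\Gamma^+$ and a degree $\dg{j}$. For a number $N$ of $M_0$, let $\ZZ_N$ consist of the degrees $\dg{z}\ge\dg{j}$ for which there is a code $(\dg{x},\dg{x}')$ of a set $S$ such that
\begin{equation}\label{eq:system}
\dg{x}\le\dg{z},\qquad \Gamma\cup(\Gamma^+\setminus E_N)\subseteq^*S,\qquad \mathrm{Ap}_{w_3}(S\setminus\Gamma,\ \overline S).
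\end{equation}
This is a first-order condition on $\dg{z}$ and a code of $R_N$. It has six new parameters: the two codes, $\dg{j}$ and $\dg{b}_{w_3}$.

The same formula can be read in any model $M$, with any values of the new parameters. For $\mu\in M$, let $\ZZ_\mu$ be the set of $\dg{z}$ that satisfy it for some representative of $\mu$. We call the family $(\ZZ_\mu)_{\mu\in M}$ a \emph{system on $M$}. The only thing we need to know about arbitrary systems is that each $\ZZ_\mu$ is closed upward. This is clear from the form of the definition.

\begin{lem}\label{le:link}
Let $r\ge1$. For $i<r$ let $A_i,D_i\in\RR$, where $A_i$ is small and $A_i\not\le D_i$. Then there are a system $(\ZZ_N)$ on $M_0$ and degrees $\dg{p}_i\le\dg{a}_i$, $i<r$, which have a least upper bound and satisfy the following for each $i<r$.
\begin{itemize}
\item[(i)] Every member of $\ZZ_i$ is above $\dg{p}_l$ for all $l\ne i$.
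\item[(ii)] Some member of $\ZZ_i$ is above $\dg{d}_i$ and not above $\dg{p}_i$.
\end{itemize}
\end{lem}

We prove this lemma in Sections \ref{subse:intuition}--\ref{subse:verif}, and deduce Theorem \ref{th:main} in Section \ref{subse:noparam}.

\subsection{Intuitive explanation of the construction}\label{subse:intuition}
Movable markers cut the points into \emph{periods}, and the periods are assigned cyclically to the classes $i<r$. The real $P_i$ takes the increments of $A_i$ that belong to periods of class $i$. Each such period is extended until it exhibits a large difference between $P_i$ and a certain upper bound of $D_i$. This must eventually happen because $A_i\not\le D_i$.

We have no control over the lengths of the periods, but we can start each period of class $i$ at a point of $E_i$. Let $\Gamma$ be the set of markers and $\Gamma^+$ the set of first points of periods. Condition (\ref{eq:system}) for $N=i$ forces $\dg{z}$ to be high at the first point of each period of another class, and then throughout that period. The reals $P_l$ are small, so $\dg{z}$ dominates them there.

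In periods of class $i$, a real $P_l$ with $l\ne i$ is meant to be idle. However, an extension of such a period may swallow points where $P_l$ has already acted. A set $J$, whose degree is $\dg{j}$, records each extension and so accounts for this activity.

\subsection{Construction}
We first normalize the data. Suppose that $\RR$ is the class of c.e.\ sets. Then $A_i$ is the sum of its intersections with the residue classes modulo $r$. By Lemma \ref{le:settle}(c), one of these is not below $D_i$. We replace $A_i$ by that part, shifted by a constant so that it lies in the residue class of $i$. The sets $A_i$ are now pairwise disjoint, and they are still small.

In both cases we assume that $A_i<1$ and fix an approximation as in Lemma \ref{le:small}(c). Let $D_i^*$ and $\epsilon_i$ be given by Lemma \ref{le:room} for $A_i$ and $D_i$.

The markers $m_0<m_1<\cdots$ sit on points, and finitely many are defined at each stage. For $e\ge1$, if $m_e$ is defined then the \emph{$e$th period} is the open interval $(m_{e-1},m_e)$. Its \emph{class} is $e\bmod r$. A \emph{fresh} value for $m_e$ is the least $v$ such that
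\begin{itemize}
\item $v$ exceeds the current stage, and $v>v'+1$ for every earlier value $v'$ of a marker;
\item $v+1\in E_{(e+1)\bmod r}$.
\end{itemize}
Thus the first point of each period of class $i$ lies in $E_i$. The \emph{zone} of a point $k$ is the interval $[g(k,0),g(k+1,0))$.

Let $S_i[s]$ be the set of points that are not in a period of class $i$ at the end of stage $s$. This approximation determines the c.e.\ set $X_{S_i}$ as in Section \ref{subse:param}. We also build c.e.\ reals $P_i$ and c.e.\ sets $J$ and $Y_i$, and we put $Z_i=D_i^*+Y_i$. A defined marker $m_e$ with $e\ge1$ and $i=e\bmod r$ \emph{requires attention} at stage $s+1$ if
\[
\delta_s(P_i[s]\restr_n,\ Z_i[s]\restr_n)\le e\qquad\text{for all }n\le m_e.
\]
At stage $0$ give $m_0$ a fresh value. At stage $s+1$ do the following.
\begin{enumerate}
\item For each $i<r$, if $A_i$ has an increment at this stage whose scale is in the zone of a point that lies in a period of class $i$, add this increment to $P_i$.
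\item If some marker requires attention, let $m_e$ be the least one. Let $J$ record in $I(m_e,2)$, move $m_e$ to a fresh value, and make all later markers undefined. If no marker requires attention, give the first undefined marker a fresh value.
\item For each $i<r$ and each point $k$, if $X_{S_i}$ or $J$ records in a slot of $k$ at this stage, put the least unused even element of $I(k,\epsilon_i)$ into $Y_i$.
\end{enumerate}

\subsection{Verification}\label{subse:verif}
Both $P_i$ and $A_i-P_i$ are in $\RR$, so $P_i\le A_i$. The sum of the $P_i$ is in $\RR$, in the case of sets by disjointness. It is their least upper bound. By Lemma \ref{le:room} we have $Z_i\in\RR$. The slots used by $Y_i$ precede those used by $X_{S_i}$ and $J$ at the same point. So Lemma \ref{le:settle} gives
\begin{equation}\label{eq:zbounds}
D_i,\ X_{S_i},\ J\ \le\ Z_i.
\end{equation}

\begin{lem}\label{le:converge}
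Every marker reaches a limit, and $P_i\not\le Z_i$ for each $i<r$.
\end{lem}
\begin{proof}
The marker $m_0$ never moves. Suppose that $m_0,\dots,m_{e-1}$ have reached their limits. Then $m_e$ becomes defined and stays defined. Let $i=e\bmod r$, and assume for a contradiction that $m_e$ moves infinitely often. Taking limits in the condition for requiring attention, we get $P_i\le Z_i$.

Each point $k>m_{e-1}$ enters the $e$th period at a stage that we can compute from $k$, and it never leaves. After that stage $Y_i$ receives no numbers in the slots of $k$. So $Y_i$ is computable, and $Z_i\le D_i^*$.

Only finitely many increments of $A_i$ have scale below $g(m_{e-1}+1,0)$. Consider a stage after all of these have appeared, at which $m_{e-1}$ is final and $g(m_e,0)>N$. Every later increment that is not added to $P_i$ has scale greater than $N$, and these have sum $O(N2^{-N})$. So $A_i-P_i$ is a computable real, and $A_i\le P_i$. Altogether $A_i\le D_i^*$, a contradiction.

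Thus $m_e$ reaches a limit, after which it never requires attention. Hence $\delta(P_i\restr_n,Z_i\restr_n)>e$ for some $n$. This holds for all $e\ge1$ in class $i$, so $P_i\not\le Z_i$.
\end{proof}

From now on, markers and periods have their final values unless a stage is mentioned. Let $\Gamma=\{m_e:e\in\Nat\}$ and $\Gamma^+=\{m_e+1:e\in\Nat\}$. Let $S_i=\lim_sS_i[s]$.

\begin{lem}\label{le:admissible}
The sets $\Gamma$, $\Gamma^+$ and $S_i$ are admissible.
\end{lem}
\begin{proof}
Use the approximations given by the construction. At the end of each stage $s$ some marker exceeds $s$. So after stage $k$, the membership of $k$ in these sets can change only when a marker receives attention and moves from a value $v\le k$. No value is used twice, so the stage at which this happens is a partial computable function of $v$. Hence every stage at which the membership of $k$ changes has complexity $O(\log k)$. By (\ref{eq:clock}), for large $k$ all such stages are less than $T(k)$.
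\end{proof}

By (F1), the sets $\Gamma$ and $\Gamma^+$ have codes. Together with the degree $\dg{j}$ of $J$ and with $\dg{b}_{w_3}$, these define a system $(\ZZ_N)$ on $M_0$.

The set $S_i$ contains $\Gamma\cup(\Gamma^+\setminus E_i)$. Any two periods are separated by a marker, so $S_i\setminus\Gamma$ and $\overline{S_i}$ are $w_3$-apart. By (F1), (F3) and (\ref{eq:zbounds}), the code $(\dg{x}_{S_i},\dg{x}_{\overline{S_i}})$ witnesses that the degree of $Z_i$ belongs to $\ZZ_i$. With Lemma \ref{le:converge}, this proves clause (ii) of Lemma \ref{le:link}. It remains to prove clause (i).

\begin{lem}
If $i,l<r$ are distinct and $\dg{z}\in\ZZ_i$, then $\dg{p}_l\le\dg{z}$.
\end{lem}
\begin{proof}
Let $(\dg{x},\dg{x}')$ and $S$ be as in (\ref{eq:system}). By (F3), for large $k$, if $k\in S\setminus\Gamma$ then $k+1\in S$. The set $S$ contains almost all markers, and the first points of almost all periods whose class is not $i$. So it contains almost all of these periods entirely. Hence $S_i\subseteq^*S=^*\Hi(X)$. We claim that
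\begin{equation}\label{eq:dominate}
s_{A_l}(n_{k+1})\le s_X(n_k)\qquad\text{for almost all }k\in S_i.
\end{equation}
Indeed, if this inequality fails then $X\restr_{n_k}$ is computable from $A_l\restr_{n_{k+1}}$. Since $A_l$ is small, this gives $K(X\restr_{n_k})=o(k^2)$. For large $k$ this is impossible when $k\in\Hi(X)$.

We have $\dg{x},\dg{j}\le\dg{z}$. By Lemma \ref{le:settle}(a), it suffices to show that for large $n$ the real $P_l$ grows by less than $2^{-n}$ after stage
\[
s^*=\max\{s_X(n),s_J(n)\}.
\]
Let $k$ be the last point with $n_k\le n$. If $k\in S_i$, then $A_l\restr_n$ has settled by stage $s^*$, by (\ref{eq:dominate}). Since $P_l$ receives only increments of $A_l$, we are done in this case.

Otherwise $k$ lies in a period $(m_{e-1},m_e)$ of class $i$. The increments of $A_l$ of scale at least $2n$ have sum $O(n2^{-2n})$, which is less than $2^{-n}$. So it is enough to show that an increment of scale $x<2n$ cannot be added to $P_l$ after stage $s^*$. Suppose that such an increment is added at stage $s$, and let $x$ be in the zone of $k'$. Since $2n<g(k+2,0)$, we have $k'\le k+1\le m_e$.

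Suppose first that $k'\le m_{e-1}$. Then $x<n_{m_{e-1}+1}$, so the increment changes $A_l\restr_{n_{m_{e-1}+1}}$. Since $m_{e-1}\in S_i$, (\ref{eq:dominate}) gives $s\le s_X(n_{m_{e-1}})\le s^*$.

Suppose now that $m_{e-1}<k'\le m_e$. When the increment was added, $k'$ lay in a period of class $l$. The points above a fresh value have never been in a period, so $m_{e-1}$ had already taken its final value. As $l\ne i$, the period containing $k'$ had an index greater than $e$. So at that time $m_e$ had a value $v<k'$. It moved from $v$ at some stage $s'\ge s$, and then an element of $I(v,2)$ entered $J$. This element is less than $g(v+1,0)/2\le x/2<n$. Hence $s\le s'\le s_J(n)\le s^*$.
\end{proof}

This completes the proof of Lemma \ref{le:link}.

\subsection{Removing the parameters}\label{subse:noparam}
Let $M$ be a model, $\nu\in M$, and $\dg{q}$ a degree. A system $(\ZZ_\mu)$ on $M$ \emph{separates $[0,\nu]$ below $\dg{q}$} if for every $\mu\le\nu$ there is $\dg{a}\le\dg{q}$ such that
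\begin{itemize}
\item $\dg{a}$ is below every member of $\ZZ_{\mu'}$, for all $\mu'\le\nu$ with $\mu'\ne\mu$;
\item $\dg{a}$ is not below some member of $\ZZ_\mu$.
\end{itemize}
Call $M$ \emph{separable} if for every nonzero $\dg{q}$ and every $\nu\in M$, some system on $M$ separates $[0,\nu]$ below $\dg{q}$.

\begin{lem}\label{le:separable}
The model $M_0$ is separable.
\end{lem}
\begin{proof}
Given $\dg{q}$ and $\nu$, Lemma \ref{le:small}(b) provides a small c.e.\ set $A$ of nonzero degree below $\dg{q}$. Apply Lemma \ref{le:link} with $r=\nu+1$, $A_i=A$ and $D_i=\emptyset$. The degrees $\dg{p}_i$ are the required witnesses.
\end{proof}

Let $M,M'$ be models. A system $(\ZZ_\mu)$ on $M$, a system $(\ZZ'_{\mu'})$ on $M'$ and a degree $\dg{p}$ define the \emph{link}
\[
\{(\mu,\mu')\in M\times M':\ \text{some }\dg{z}\in\ZZ_\mu\cap\ZZ'_{\mu'}\text{ is not above }\dg{p}\}.
\]
Say that $\nu\in M$ \emph{matches} $\nu'\in M'$ if the restriction of some link to $[0,\nu]\times[0,\nu']$ is an order isomorphism between these intervals. Systems and links are given by a fixed finite number of parameters. So separability and matching are first-order notions.

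\begin{lem}\label{le:match}
If $M$ is separable, then the elements of $M$ that match an element of $M_0$ are exactly the standard ones.
\end{lem}
\begin{proof}
A nonstandard element has infinitely many predecessors, so it matches no element of $M_0$. Let $\nu$ be standard. Take a small set of nonzero degree $\dg{q}$, and a system $(\ZZ_\mu)$ on $M$ that separates $[0,\nu]$ below $\dg{q}$. For each $i\le\nu$ choose a witness $\dg{a}_i\le\dg{q}$, and choose $\dg{d}_i\in\ZZ_i$ with $\dg{a}_i\not\le\dg{d}_i$. The members of $\dg{a}_i$ are small by Lemma \ref{le:small}(a). So Lemma \ref{le:link} gives a system $(\ZZ'_N)$ on $M_0$ and degrees $\dg{p}_i\le\dg{a}_i$ with least upper bound $\dg{p}$. Consider the resulting link.

By clause (ii) of that lemma, some $\dg{z}\in\ZZ'_i$ is above $\dg{d}_i$ and not above $\dg{p}_i$. It belongs to $\ZZ_i$, which is closed upward. Hence $(i,i)$ is in the link.

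Now let $i,i'\le\nu$ be distinct, and let $\dg{z}\in\ZZ_i\cap\ZZ'_{i'}$. For $l\ne i$ we have $\dg{p}_l\le\dg{a}_l\le\dg{z}$, by separation. Also $\dg{p}_i\le\dg{z}$ by clause (i), because $i\ne i'$. So $\dg{p}\le\dg{z}$, and $(i,i')$ is not in the link. Thus $\nu$ matches the $\nu$th element of $M_0$.
\end{proof}

Call a model $M$ \emph{good} if it is separable and the following holds for every model $M'$: if the set of elements of $M$ that match some element of $M'$ contains $0$ and is closed under successor, then it is all of $M$. This is a first-order condition on the parameters of $M$.

The model $M_0$ is good, since it is separable and standard. Conversely, let $M$ be good and take $M'=M_0$. By Lemma \ref{le:match}, the set in question is the standard part of $M$. Hence $M$ is standard. So a sentence of arithmetic is true if and only if it holds in some good model.

Finally, consider the pairs $(M,\mu)$ where $M$ is good and $\mu\in M$. Call two such pairs equivalent if their second components match a common element of some model. Equivalent pairs represent the same natural number, because matching preserves the number of predecessors. Pairs that represent the same natural number are equivalent, by Lemma \ref{le:match}. Addition and multiplication of equivalence classes can be computed in any one good model. This is an interpretation of $(\Nat,+,\times)$ without parameters. Its formulas do not depend on the choice of $\le$ or $\RR$, and Theorem \ref{th:main} is proved.

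\section{Concluding remarks}\label{se:concrem}
We have shown that the degrees of initial segment complexity of c.e.\ sets and c.e.\ reals have theories as complex as true arithmetic. The argument separates two scales. The model $M_0$ is built from differences in complexity that are large enough to survive logarithmic errors. The arbitrarily slow differences, which are responsible for the phenomena in \cite{Ba}, enter only through Lemma \ref{le:link}. There we handle finitely many of them at a time. This separation is the reason why one proof covers three reducibilities that behave differently near the least degree.

Several questions remain. Our parameters have complexity growing at a computable rate, so we do not know whether every nontrivial initial segment of these structures has an undecidable theory. We have not determined the least number of quantifier alternations at which undecidability occurs. Nor do we know whether the structures are biinterpretable with arithmetic. That would require a definable map from the elements of a good model onto all degrees, whereas our links cover only finitely many small degrees at a time.

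\end{document}
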